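\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=32mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}

\title[Spacelike mean curvature flow: a short proof of convergence]{A short proof of convergence for spacelike\\ mean curvature flow over\\ asymptotically flat manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kr\"oncke et al.\ proved that, over an asymptotically flat manifold $M$ of dimension $n\neq2$, a uniformly spacelike graph in $M\times\R$ which is asymptotic to a slice flows to that slice under mean curvature flow. We give a short proof based on one explicit supersolution and one explicit subsolution. It treats all dimensions at once, including the conjectured case $n=2$.
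\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

A family of hypersurfaces moves by mean curvature flow if its normal velocity equals its mean curvature vector. We are concerned with spacelike graphs in a Lorentzian product $(M\times\R,\sigma-(\mathrm dx^0)^2)$. As usual, we identify their flow with the equation
\begin{equation}\label{mcf}
\partial_tu=\sqrt{1-|\nabla u|^2}\,\operatorname{div}\left(\frac{\nabla u}{\sqrt{1-|\nabla u|^2}}\right),\qquad|\nabla u|<1,
\end{equation}
for the height function.

The spatially compact theory is due to Ecker and Huisken \cite{EH} and Gerhardt \cite{Ge}. Ecker studied asymptotically flat spacetimes under an energy condition \cite{E93}, as well as Minkowski space \cite{E97}. For asymptotically flat products of spatial dimension $n\neq2$, Kr\"oncke et al.\ \cite[Theorem 1.1]{K} proved long-time existence and convergence with no energy condition, and they conjectured the same for $n=2$. Later, Gentile and Vertman \cite{GV} and Tam \cite{T} treated more general spacetimes, obtaining convergence under conditions on the timelike Ricci curvature. Vogiatzi and Zhou \cite{VZ} proved an analogue for curves in $\R^{2,k}$.

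We give a short proof of the theorem of \cite{K}, in the following form.

\begin{theorem}\label{main}
Let $(M^n,\sigma)$, $n\geq1$, be asymptotically flat. Suppose that $u_0\colon M\to\R$ has Lipschitz constant less than $1$ and tends to $s\in\R$ at infinity. Then \eqref{mcf} has a bounded, uniformly spacelike solution $u$ on $M\times[0,\infty)$ with $u(\cdot,0)=u_0$. As $t\to\infty$, we have $u(\cdot,t)\to s$ in $C^1(M)$ and in $C^\infty_{\mathrm{loc}}(M)$. If $M$ has bounded geometry, the convergence is uniform on $M$ in all derivatives.
\end{theorem}

\begin{remark}
Bounded geometry does not appear in the statement of \cite[Theorem 1.1]{K}, but it is used in the proof; see \cite[Lemmas 7.1--7.3]{K} and \cite[Section 1.1]{GV}. Without it, uniform convergence of all derivatives can fail (Remark \ref{example}). All other assertions hold without it, at the cost of one more lemma.
\end{remark}

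The proof in \cite{K} solves Dirichlet problems on large balls. It uses static barriers at infinity, which require $n\geq3$, together with boundary and interior gradient estimates. Convergence then follows from a compactness argument and the strong maximum principle, and $n=1$ is handled separately by integral estimates.

Our proof rests on two computations. First, with $v=(1-|\nabla u|^2)^{-1/2}$, the function $\log v+\lambda u^2$ is a subsolution wherever $\Ric\geq-2\lambda\sigma$. This gives existence, and no boundary estimates arise because we approximate $M$ by closed manifolds. Second, $t^{-\alpha}e^{-\alpha\rho/t}$ is a supersolution wherever $\nabla u$ is small, where $\rho$ is a strictly subharmonic substitute for $|x|^2$. A widely spread Gaussian has small gradient, so it can touch $u$ only at such points. This single barrier gives the decay in both space and time.

Both ideas have precedents. Weighting $v$ by a function of the height goes back to Bartnik \cite{B} and is used in \cite{EH,Ge,K}. Huisken used the heat kernel as a barrier to prove the stability of hyperplanes in Euclidean space; his argument is recorded by Clutterbuck and Schn\"urer \cite[Theorem A.2]{CS}. The function $\rho$ and the smallness of the gradient at touching points are what let us carry it over to the present setting. The metric is also flattened at infinity in \cite[Section 4]{K}, and closing a flat end into a torus is familiar from Lohkamp's work \cite{L}.

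Section \ref{prelim} fixes notation and states the standard parabolic theory we use. The two computations occupy Sections \ref{barrier} and \ref{derivative}. Section \ref{final} proves Theorem \ref{main}. Its last subsection can be skipped if $M$ has bounded geometry.

\section{Preliminaries}\label{prelim}

\subsection{Notation and conventions}
Throughout, $(M,\sigma)$ is smooth, connected and without boundary. The operators $\nabla$ and $\Delta$, the curvature, and norms of covariant derivatives refer to $\sigma$. Coordinate derivatives are denoted by $D$ and measured in the Euclidean metric $\delta$. The following is \cite[Definition 2.1]{K}.

\begin{definition}\label{af}
We call $(M,\sigma)$ \emph{asymptotically flat} if the complement of a compact set is identified with the exterior of a ball in $\R^n$ in such a way that
\[
|\sigma_{ij}-\delta_{ij}|+r\,|D\sigma_{ij}|\to0\qquad\text{as }r=|x|\to\infty.
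\]
For large $R$, we write $K_R$ for the compact set $M\setminus\{r>R\}$.
\end{definition}

\emph{Bounded geometry} means that the injectivity radius is positive and that the curvature and each of its covariant derivatives are bounded. In normal coordinates on balls of a fixed small radius, $\sigma_{ij}$, $\sigma^{ij}$ and each of their derivatives are then uniformly bounded \cite{Ei}.

\subsection{The flow as a parabolic equation}
Solutions of \eqref{mcf} are understood to be smooth for $t>0$ and continuous up to $t=0$. A solution is \emph{uniformly spacelike} if $\sup|\nabla u|<1$. Given a solution $u$, put
\[
v=(1-|\nabla u|^2)^{-1/2},\qquad g^{ij}=\sigma^{ij}+v^2\,\nabla^iu\,\nabla^ju,\qquad L=\partial_t-g^{ij}\nabla^2_{ij}.
\]
Then \eqref{mcf} reads $Lu=0$, and $-u$ is also a solution. Besides the weak maximum principle, we use two standard facts about quasilinear parabolic equations.

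\smallskip
\noindent\textbf{(P1)} \emph{Short-time existence} \cite[Section 2.5]{Ge2}. On a closed manifold, every smooth $f$ with $|\nabla f|<1$ is the initial value of a smooth solution on some interval $[0,T)$.

\smallskip
\noindent\textbf{(P2)} \emph{Interior regularity} \cite[Theorems VI.1.1 and IV.10.1]{LSU}. Let $B$ be a coordinate ball, and let $u$ be a solution on $B\times(t_0-\theta,t_0]$ with $|u|\leq m$ and $|\nabla u|\leq1-\kappa$, where $\kappa>0$. Then $Du$ satisfies a H\"older estimate on $\frac12B\times[t_0-\frac\theta2,t_0]$. The exponent and the constant depend only on $n,m,\kappa,\theta$, the radius of $B$, and bounds for $\sigma_{ij},\sigma^{ij},D\sigma_{ij}$. Each higher space-time derivative of $u$ is bounded there in terms of these data and finitely many further derivatives of $\sigma_{ij}$.

\section{Construction of a barrier}\label{barrier}

In this section, $M$ is asymptotically flat.

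\begin{lemma}\label{rho}
There are a smooth function $\rho\geq1$ on $M$, comparable to $r^2$ at infinity, and a constant $\Lambda\geq2$ such that
\[
2\leq\Delta\rho\leq\Lambda,\qquad|\nabla^2\rho|\leq\Lambda,\qquad|\nabla\rho|^2\leq\Lambda\rho.
\]
\end{lemma}

\begin{proof}
At infinity, $\nabla^2_{ij}r^2=2\delta_{ij}-2\Gamma_{ij}^kx_k\to2\delta_{ij}$. Fix $R$ with $\Delta r^2\geq1$ for $r\geq R$. Solving a Dirichlet problem for Poisson's equation on $K_{3R}$ and cutting off, we find $\psi\in C_c^\infty(M)$ with $\Delta\psi=2$ on $K_{2R}$. Let $h$ be smooth and convex, with $h=0$ on $(-\infty,2R^2]$ and $h'=1$ on $[4R^2,\infty)$. Extend $h(r^2)$ by zero to $M$. Then
\[
\Delta h(r^2)=h'\Delta r^2+h''|\nabla r^2|^2
\]
is nonnegative everywhere and at least $1$ outside $K_{2R}$. For large $N$, the function $\rho=\psi+N(1+h(r^2))$ therefore satisfies $\rho\geq1$ and $\Delta\rho\geq2$. The upper bounds hold because $\rho=Nr^2+\mathrm{const}$ outside a compact set.
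\end{proof}

\begin{proposition}\label{decay}
Let $u$ be a solution on $M\times[0,\infty)$ with $|u|\leq m$, whose initial value tends to $0$ at infinity. Put $\alpha=1/(2\Lambda)$. For every $\eta>0$ there is $T>0$ such that
\[
|u|\leq\eta+b,\qquad\text{where}\quad b=2m\,(T/\tau)^\alpha e^{-\alpha\rho/\tau},\quad\tau=T+t.
\]
In particular, $u(\cdot,t)\to0$ uniformly as $t\to\infty$.
\end{proposition}

\begin{proof}
At a point where $|\nabla u|^2\leq\alpha$, we have $v^2|\nabla u|^2\leq1/\Lambda$, so Lemma \ref{rho} gives
\begin{equation}\label{small}
1\leq g^{ij}\nabla^2_{ij}\rho<2\Lambda,\qquad\alpha\,g^{ij}\rho_i\rho_j\leq\rho.
\end{equation}
At such a point, therefore,
\begin{equation}\label{super}
Lb=\frac{\alpha b}{\tau}\left(g^{ij}\nabla^2_{ij}\rho-1+\frac{\rho-\alpha\,g^{ij}\rho_i\rho_j}{\tau}\right)\geq0,\qquad L(\rho+2\Lambda t)>0.
\end{equation}
Moreover, at every point,
\[
|\nabla b|^2\leq\frac{m^2}{\tau}\cdot\frac{2\alpha\rho}{\tau}\,e^{-2\alpha\rho/\tau}\leq\frac{m^2}{T}.
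\]

Choose $T>m^2/\alpha$ so large that $b(\cdot,0)\geq m$ on the compact set $\{|u(\cdot,0)|\geq\eta\}$. For $\zeta>0$, the function
\[
W=u-\eta-b-\zeta(\rho+2\Lambda t)
\]
is negative at $t=0$ and outside a compact subset of $M\times[0,\infty)$. If it is positive somewhere, it has a positive maximum at some time $t>0$, and $LW\geq0$ there. At that point $\zeta\rho\leq m$ and $\nabla u=\nabla b+\zeta\nabla\rho$. Hence
\[
|\nabla u|\leq m/\sqrt T+\sqrt{\Lambda m\zeta}\leq\sqrt\alpha,
\]
provided $\zeta$ is small. Now \eqref{super} gives $LW<0$, a contradiction. So $W\leq0$, and letting $\zeta\to0$ yields $u\leq\eta+b$. The same argument applies to $-u$.
\end{proof}

\begin{remark}\label{liftoff}
Since $b\leq2m(T/\rho)^\alpha$, we also obtain $u(x,t)\to0$ as $x\to\infty$, uniformly in $t$. In the terminology of \cite{K}, there is no lift-off.
\end{remark}

\section{Derivative estimates}\label{derivative}

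The next lemma holds on any Riemannian manifold.

\begin{lemma}\label{gradient}
Let $\Omega$ be a compact domain, possibly with empty boundary, on which $\Ric\geq-2\lambda\sigma$ for some $\lambda\geq0$. Let $u$ be a solution which is smooth on $\Omega\times[0,T]$ and satisfies $|u|\leq m$. Then
\[
\max_{\Omega\times[0,T]}v\leq e^{\lambda m^2}\max_{(\Omega\times\{0\})\cup(\partial\Omega\times[0,T])}v.
\]
\end{lemma}

\begin{proof}
Put $P=\frac12|\nabla u|^2$ and $w=\log v$. Then
\[
\partial_tw=v^2\partial_tP,\qquad\nabla w=v^2\nabla P,\qquad\Delta w=v^2\Delta P+2|\nabla w|^2,
\]
and the equation becomes $\partial_tu=\Delta u+\langle\nabla u,\nabla w\rangle$. By Bochner's formula,
\[
\partial_tP=\Delta P-|\nabla^2u|^2-\Ric(\nabla u,\nabla u)+\langle\nabla P,\nabla w\rangle+\nabla^2w(\nabla u,\nabla u).
\]
Multiplying by $v^2$, we obtain
\[
Lw=-|\nabla w|^2-v^2|\nabla^2u|^2-v^2\Ric(\nabla u,\nabla u)\leq2\lambda v^2|\nabla u|^2.
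\]
On the other hand, $L(u^2)=-2g^{ij}u_iu_j=-2v^2|\nabla u|^2$. Thus $L(w+\lambda u^2)\leq0$, and the maximum principle gives the claim.
\end{proof}

\section{Long-time existence and convergence}\label{final}

Let $M$ and $u_0$ be as in Theorem \ref{main}. Subtracting a constant, we assume $s=0$. Theorem \ref{main} is the combination of the next two statements.

\begin{theorem}\label{existence}
There is a bounded, uniformly spacelike solution $u$ on $M\times[0,\infty)$ with initial value $u_0$.
\end{theorem}

\begin{proof}
Fix $m>\sup|u_0|$ and $\eps\in(0,\frac14)$ with $\operatorname{Lip}(u_0)<1-4\eps$. The functions $\operatorname{sign}(u_0)(|u_0|-1/k)_+$ have compact support and Lipschitz constant at most $\operatorname{Lip}(u_0)$. Mollifying them, we obtain $f_k\in C_c^\infty(M)$ with
\[
|f_k|\leq m,\qquad|\nabla f_k|\leq1-4\eps,\qquad\|f_k-u_0\|_\infty\to0.
\]
Choose large radii $R_k\nearrow\infty$ with $\operatorname{supp}f_k\subset K_{R_k}$.

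\emph{Step 1: Closed approximations.} Fix a smooth $\chi\colon\R\to[0,1]$ which equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. Put $\chi_k=\chi(r/R_k)$, and replace $\sigma$ on the end by
\[
\sigma_k=\delta+\chi_k(\sigma-\delta).
\]
Discard the exterior of the cube $[-3R_k,3R_k]^n$ and identify opposite faces. The result is a closed manifold $(M_k,\sigma_k)$ containing $(K_{R_k},\sigma)$.

Let $u_k$ be the solution on $M_k$ with initial value $f_k$ given by (P1). The maximum principle gives $|u_k|\leq m$, and Lemma \ref{gradient} with $\Omega=M_k$ keeps $|\nabla u_k|$ away from $1$, uniformly in time. By (P2), $u_k$ extends smoothly to any finite endpoint of its time interval, where (P1) restarts it. So $u_k$ exists for all $t\geq0$.

\emph{Step 2: A uniform gradient bound.} We claim that there is $\kappa>0$ such that
\begin{equation}\label{uniform}
|\nabla u_k|\leq1-\kappa\quad\text{on }K_{R_k/2}\times[0,\infty)\quad\text{for all large }k.
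\end{equation}
Suppose that $\sigma$ has bounded curvature; the other case is treated in Subsection \ref{unbounded}. In coordinates, the $(0,4)$ curvature tensor of a metric is a constant-coefficient linear expression in its second derivatives, plus terms controlled by its inverse and its first derivatives. Since $D^2\sigma_k=\chi_kD^2\sigma+O(1)$, we get
\[
\Rm(\sigma_k)=\chi_k\Rm(\sigma)+O(1),
\]
uniformly in $k$. So Lemma \ref{gradient} applies on all $M_k$ with the same $\lambda$, which proves \eqref{uniform}.

\emph{Step 3: The limit.} By \eqref{uniform} and (P2), a subsequence of $(u_k)$ converges in $C^\infty_{\mathrm{loc}}(M\times(0,\infty))$. The limit $u$ satisfies \eqref{mcf}, $|u|\leq m$ and $|\nabla u|\leq1-\kappa$.

To identify its initial value, let $C_l$ bound the absolute value of the right-hand side of \eqref{mcf} evaluated on $f_l$. For $k\geq l$, the functions $f_l\pm(\|f_k-f_l\|_\infty+C_lt)$ are a supersolution and a subsolution of \eqref{mcf} on $M_k$, so they enclose $u_k$. In the limit,
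\[
\|u(\cdot,t)-u_0\|_\infty\leq2\|f_l-u_0\|_\infty+C_lt.
\]
Letting $t\to0$ and then $l\to\infty$ shows that $u(\cdot,t)\to u_0$ uniformly.
\end{proof}

\begin{theorem}\label{convergence}
As $t\to\infty$, this solution tends to $0$ in $C^1(M)$ and in $C^\infty_{\mathrm{loc}}(M)$. If $M$ has bounded geometry, it tends to $0$ in $C^l(M)$ for every $l$.
\end{theorem}

\begin{proof}
By Proposition \ref{decay}, $\|u(\cdot,t)\|_\infty\to0$. Apply (P2) for $t\geq1$ on unit balls in the asymptotic chart and on finitely many further coordinate balls. It gives a uniform H\"older bound for $Du$ and, on each compact set, bounds for all derivatives independent of $t$. In bounded geometry, (P2) in normal coordinates makes the latter bounds uniform on $M$. Interpolation with the $C^0$ norm proves each assertion.
\end{proof}

This completes the proof of Theorem \ref{main} for manifolds of bounded curvature, and in particular for those of bounded geometry.

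\subsection{The case of unbounded curvature}\label{unbounded}
It remains to prove \eqref{uniform} from Definition \ref{af} alone. Far out, we replace Lemma \ref{gradient} by the two-point method of Ishii and Lions \cite{IL}, which needs only one derivative of the metric.

\begin{lemma}\label{twopoint}
For $\eps\in(0,\frac14)$ there is $\eta=\eta(n,\eps)>0$ with the following property. Let $\sigma$ be a metric on $\overline B_2\subset\R^n$, and let $u$ be a solution which is smooth on $\overline B_2\times[0,T]$. Suppose that $|\sigma-\delta|$, $|D\sigma|$ and $|u|$ are at most $\eta$, and that $|\nabla u(\cdot,0)|\leq1-4\eps$. Then $|\nabla u(0,t)|\leq1-\eps$ for all $t\in[0,T]$.
\end{lemma}

\begin{proof}
Constants $C$ depend only on $n$ and $\eps$. For small $\eta$, we have $|Du|\leq2$ and $|Du(\cdot,0)|\leq1-3\eps$. Put $\phi(d)=(1-2\eps)d-\eps d^2$, and consider
\[
Z=u(x,t)-u(y,t)-\phi(|x-y|)-2\eta|x|^2
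\]
for $|x|\leq1$, $|x-y|\leq1$ and $0\leq t\leq T$. It suffices to show $Z\leq0$, since $x=0$ and $y\to0$ then give $|Du(0,t)|\leq1-2\eps$.

As $\phi(d)\geq(1-3\eps)d$ on $[0,1]$, we have $Z\leq0$ if $t=0$, $x=y$, $|x|=1$ or $|x-y|=1$. Suppose that $Z$ has a positive maximum at $(x,y,t)$. With $d=|x-y|$ and $e=(x-y)/d$,
\[
q:=Du(y,t)=\phi'(d)e,\qquad p:=Du(x,t)=q+4\eta x.
\]
Thus $|p|,|q|\leq1-\frac32\eps$. Also, $Z>0$ implies $2\eta|x|^2\leq2d$, so $|p-q|^2\leq16\eta d$.

Write $G(x,p)$ for the matrix $(g^{ij})$ as a function of the point and of $Du$. On $\overline B_2\times\overline B_{1-3\eps/2}$, it satisfies $\frac34I\leq G\leq CI$, $|D_xG|\leq C\eta$ and $|D_pG|\leq C$. Hence
\[
G(x,p)=\tfrac12e\otimes e+A^2,\qquad G(y,q)=\tfrac12e\otimes e+B^2
\]
with symmetric matrices $A,B\geq\frac12I$. Pairing $A(A-B)+(A-B)B=A^2-B^2$ with $A-B$ in the Frobenius inner product gives
\[
|A-B|^2\leq|G(x,p)-G(y,q)|^2\leq C\eta d.
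\]

Let $X=D^2u(x,t)$ and $Y=D^2u(y,t)$. The Hessian of $Z$ in $(x,y)$ is nonpositive. Evaluating it on $(e,-e)$ gives
\[
X(e,e)-Y(e,e)\leq4\phi''+4\eta=-8\eps+4\eta.
\]
Next, evaluate it on the vectors $(Ae_i,Be_i)$, where $(e_i)$ is the standard basis, and sum. Since $D^2\phi(|\cdot|)\leq I/d$ at $x-y$, we get
\[
\tr(A^2X)-\tr(B^2Y)\leq|A-B|^2/d+4\eta|A|^2\leq C\eta.
\]
The Christoffel symbols contribute at most $C\eta$ to the equation at $x$ and at $y$. Therefore
\[
0\leq\partial_tZ\leq\tr(G(x,p)X)-\tr(G(y,q)Y)+C\eta\leq-4\eps+C\eta,
\]
which is false for small $\eta$.
\end{proof}

\begin{proof}[Proof of \eqref{uniform} in general]
For a point $z$ of the end with $R\leq|z|\leq R_k/2$, put $\ell=|z|/4$. The function $\ell^{-1}u_k(z+\ell x,\ell^2t)$ solves \eqref{mcf} on $\overline B_2$ for the metric $\sigma_{ij}(z+\ell x)$, and it is bounded by $m/\ell$. By Definition \ref{af}, Lemma \ref{twopoint} applies once $R$ is large, independently of $k$. Hence $|\nabla u_k|\leq1-\eps$ for $R\leq r\leq R_k/2$ and all $t$. Lemma \ref{gradient} on the fixed compact domain $K_R$ now gives \eqref{uniform}.
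\end{proof}

\begin{remark}\label{example}
Definition \ref{af} alone does not imply uniform convergence of all derivatives. On $\R^n$, $n\geq2$, take $\sigma=\mathrm dr^2+a(r)^2g_{S^{n-1}}$, with $a=r$ near $0$ and $a=r+e^{-3r}\sin e^{2r}$ for large $r$. This metric is asymptotically flat, and $a''=-4e^r\sin e^{2r}+o(1)$.

Let $u$ be any bounded solution with $u_0=c/\rho$, where $0<c<\sqrt{\alpha/\Lambda}$. By \eqref{small}, $L(e^{-2\Lambda t}u_0)\leq0$ wherever $|\nabla u|^2\leq\alpha$. The argument of Proposition \ref{decay}, applied to $e^{-2\Lambda t}u_0-u-\zeta(\rho+2\Lambda t)$, therefore gives $u\geq ce^{-2\Lambda t}/\rho$.

Suppose that $\nabla^2u$ and $\nabla^3u$ were bounded at some time $t>0$. By the Ricci identity, $\Ric(\nabla u,\partial_r)=-(n-1)(a''/a)\,\partial_ru$ would be bounded too. So $|\partial_ru|\leq Cre^{-r}$ on the large spheres where $\sin e^{2r}=\pm1$. These spheres are $O(e^{-2r})$ apart and $\partial_r^2u$ is bounded, so the same estimate holds for all large $r$. With Remark \ref{liftoff}, this gives $u(\cdot,t)=O(re^{-r})$, contradicting the lower bound. Hence $\|u(\cdot,t)\|_{C^3(M)}=\infty$ for every $t>0$.
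\end{remark}

\end{document}
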